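\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bT}{\bar T}
\newcommand{\be}{\bar\eta}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{corol}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\title{Ricci rigidity in Hermitian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Hermitian Lie algebra, with arbitrary complex structure, is K\"ahler and flat if the Ricci tensor and the Ricci form of its first canonical connection vanish. The Ricci tensor alone suffices for unimodular Lie algebras, and nonnegative scalar curvature suffices for solvable ones. We also prove that a complete Hermitian manifold is K\"ahler if the three Ricci tensors of a Gauduchon connection vanish, unless the connection is the Chern, Bismut or first canonical one. For homogeneous manifolds the only exceptions are the Chern and Bismut connections.
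\end{abstract}

\maketitle

\section{Introduction}

The \emph{first canonical connection} of a Hermitian manifold $(M,J,g)$ is
\[
\nabla^1=\nabla^g+\tfrac12(\nabla^gJ)J,
\]
where $\nabla^g$ is the Levi-Civita connection. Together with the Chern connection $\nabla^0$ it spans the line $\nabla^s=(1-s)\nabla^0+s\nabla^1$ of Gauduchon connections \cite{Ga}, on which $\nabla^2$ is the Bismut connection. The curvature of $\nabla^s$ has three natural traces: the usual Ricci tensor $\Ric^s$, a tensor $\rho^s$ equivalent to the Ricci form, and the second Ricci tensor $\sigma^s$. For a K\"ahler metric all three equal the Riemannian Ricci tensor.

Andrada, Barberis and Dotti \cite[Theorem 4.14]{ABD} proved that a Hermitian Lie algebra with flat $\nabla^1$ is abelian, provided that $J$ is abelian, that is, $[Jx,Jy]=[x,y]$. Further results on flat Gauduchon connections were obtained in \cite{YZ,VYZ}. The strongest ones concern \emph{K\"ahler-like} connections \cite{AOUV}, whose full curvature tensor has the K\"ahler symmetries. Zhao and Zheng \cite{ZZ} showed that $g$ is K\"ahler whenever $\nabla^1$ is K\"ahler-like. Lafuente and Stanfield \cite{LS} did the same for every $s\ne0,2$, assuming for $s=\frac23,\frac45$ that the length of the Lee form attains a maximum. They pointed out that flatness cannot be weakened to $\rho^s=0$, and asked about the other traces. For compact manifolds and $s\ne0$ outside $(4-2\sqrt3,4+2\sqrt3)$, an integral identity for the scalar curvatures is already enough \cite{YZ,FZ}. That range excludes $\nabla^1$.

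In the first part of this paper we replace the hypothesis on the full curvature by one on its traces. We prove in Theorem \ref{complete} that a complete Hermitian manifold with $\Ric^s=\rho^s=\sigma^s$ is K\"ahler for all but five values of $s$. When the three tensors vanish, the conclusion holds for all $s\neq0,1,2$, and for all $s\ne0,2$ if $M$ is homogeneous (Corollary \ref{AK}). The last statement is an analogue of the theorem of Alekseevskii and Kimel'fel'd, and its range of $s$ is optimal. As in \cite{LS}, we differentiate the length of the Lee form along its dual vector field. The new steps are to recover the required identities from traces only, and to treat Lee forms of constant length by a Riccati inequality.

In the second part we return to the first canonical connection of a Hermitian Lie algebra, with no restriction on $J$. Theorem \ref{main} states that the metric is K\"ahler and flat if $\Ric^1=\rho^1=0$, if the algebra is unimodular and $\Ric^1=0$, or if it is solvable and $\nabla^1$ has nonnegative scalar curvature. In particular, flatness in the theorem of \cite{ABD} can be replaced by a single scalar inequality (Corollary \ref{abelian}). The cases that remain undecided are listed in Remark \ref{open}.

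\section{Preliminaries}

Throughout, $(M,J,g)$ is a connected Hermitian manifold of complex dimension $n$, and $e_1,\dots,e_n$ is a local unitary frame of $T^{1,0}M$. Tensors are extended $\mathbb C$-linearly and repeated indices are summed. We write $\nabla=\nabla^1$ and
\[
\mu=s-1.
\]

\subsection{Gauduchon connections}
Write the Chern torsion of $e_i,e_j$ as $2T^k_{ij}e_k$, so that $g$ is K\"ahler if and only if $T=0$. Then $\nabla^s=\nabla+\mu\gamma$, where $\gamma$ and the torsion $\tau$ of $\nabla$ are given by
\begin{equation}\label{tors}
\begin{aligned}
\gamma_{e_k}e_i&=T^j_{ik}e_j, & \gamma_{\bar e_k}e_i&=-\bT^i_{jk}e_j,\\
\tau(e_i,e_j)&=0, & \tau(\bar e_k,e_j)&=\bT^j_{kq}e_q-T^k_{jq}\bar e_q
\end{aligned}
\end{equation}
(see \cite[\S2]{ZZ}, \cite[\S2]{LS}). Let $\eta$ be the $(1,0)$-form with components $\eta_j=T^k_{kj}$. The Lee form is $\theta=-2(\eta+\be)$, and $g$ is \emph{balanced} if $\eta=0$.

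Indices after a comma denote $\nabla$-derivatives, taken from left to right. For example, $\be_{j,k}$ is the conjugate of $\eta_{j,\bar k}$. The Riemannian divergence of a vector field $W$ is $\tr\nabla W+\tr\tau(W,\cdot)$, so
\begin{equation}\label{div}
\dv(W^je_j)=W^j_{\ ,j}-\eta_jW^j.
\end{equation}

\subsection{Contractions of the torsion}
We use the following tensors, most of which appear in \cite{ZZ,LS}:
\begin{gather*}
A_{j\bar k}=T^p_{jq}\bT^p_{kq},\qquad B_{j\bar k}=T^k_{pq}\bT^j_{pq},\qquad \phi_{j\bar k}=T^k_{jq}\be_q,\\
K_{jk}=T^p_{qj}T^q_{pk},\qquad N_{jk}=\eta_pT^p_{jk},\qquad \beta_{j\bar k}=\eta_{j,\bar k},\qquad E_{j\bar k}=\bT^j_{ik,i}.
\end{gather*}
Here $A$ and $B$ are Hermitian, $K$ is symmetric and $N$ is skew-symmetric. For a matrix $X=(X_{j\bar k})$ with adjoint $X^*$, put
\[
X_a=\tfrac12(X-X^*),\qquad X[\eta]=X_{j\bar k}\be_j\eta_k.
\]
The squared norm of a tensor is the sum of the squared moduli of the components displayed. With $\chi=\tr\beta$, the definitions give
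\begin{equation}\label{elem}
\begin{gathered}
\tr A=\tr B=|T|^2,\qquad \tr\phi=|\eta|^2,\qquad \tr E=-\bar\chi,\\
\phi_{j\bar k}\be_j=0,\qquad \phi_{j\bar k}\eta_k=N_{jk}\be_k,\qquad \phi[\eta]=0,\\
A[\eta]=|\phi|^2,\qquad B[\eta]=|N|^2,\qquad K_{jk}\be_j\be_k=\tr\phi^2.
\end{gathered}
\end{equation}
In particular $|\phi|^2\ge|\eta|^4/n$. We also have
\begin{equation}\label{grad}
(|\eta|^2)_{,j}=\eta_{l,j}\be_l+\beta^*_{j\bar l}\eta_l.
\end{equation}

\subsection{Ricci tensors}
Let $R^s(x,y)=[\nabla^s_x,\nabla^s_y]-\nabla^s_{[x,y]}$, and let $\{v_b\}$ be a real orthonormal frame. Define
\begin{gather*}
\Ric^s(x,y)=\tr\big(z\mapsto R^s(z,x)y\big),\qquad \scal^s=\Ric^s(v_b,v_b),\\
\rho^s(x,y)=\tfrac12\tr\big(J R^s(x,Jy)\big),\qquad \sigma^s(x,y)=\tfrac12\, g\big(R^s(v_b,Jv_b)Jx,y\big).
\end{gather*}
The tensor $\sigma^s$ is always symmetric and $J$-invariant. Put $R^s_{i\bar kj\bar l}=g(R^s(e_i,\bar e_k)e_j,\bar e_l)$. The mixed components of the three tensors are
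\[
r^s_{j\bar k}:=\Ric^s(\bar e_k,e_j)=R^s_{i\bar kj\bar i},\qquad \rho^s_{j\bar k}=R^s_{j\bar ki\bar i},\qquad \sigma^s_{j\bar k}=R^s_{i\bar ij\bar k}.
\]
The last two matrices are Hermitian, and $(r^s)^*_{j\bar k}=R^s_{j\bar ii\bar k}$. We drop the superscript of $R,r,\rho,\sigma$ when $s=1$.

Versions of the next formulas can be found in \cite{WY,BS,ZZ}. We derive them in our notation. In \eqref{bianchi} and \eqref{shift}, $\rho^s$ and $\sigma^s$ stand for the matrices just defined.

\begin{lem}\label{formulas}
On any Hermitian manifold,
\begin{equation}\label{twozero}
\begin{aligned}
\Ric^s(e_l,e_k)&=s\big(\eta_{l,k}-(1-\mu)K_{lk}+\mu N_{lk}\big),\\
\rho^s(e_l,e_k)&=s(\eta_{l,k}-\eta_{k,l}),
\end{aligned}
\end{equation}
\begin{equation}\label{bianchi}
\rho-r=E-\beta^*-\phi+B,\qquad \sigma-r^*=E-\beta^*+A-\phi^*,
\end{equation}
\begin{equation}\label{shift}
\begin{aligned}
\rho^s&=\rho-\mu(\beta+\beta^*+\phi+\phi^*),\\
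r^s&=r+\mu(\beta-E-A-B)-\mu^2(A+\phi^*),\\
\sigma^s&=\sigma+\mu(E+E^*-\phi-\phi^*)+\mu^2(A-B).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Since $\nabla^s=\nabla+\mu\gamma$,
\begin{equation}\label{curv}
R^s(x,y)=R(x,y)+\mu\big((\nabla_x\gamma)_y-(\nabla_y\gamma)_x+\gamma_{\tau(x,y)}\big)+\mu^2[\gamma_x,\gamma_y].
\end{equation}
The Chern curvature has type $(1,1)$. Taking $\mu=-1$ and writing $\gamma_l=\gamma_{e_l}$, we get
\[
R(e_m,e_l)=(\nabla_{e_m}\gamma)_l-(\nabla_{e_l}\gamma)_m-[\gamma_m,\gamma_l],
\]
and hence $R^s(e_m,e_l)=s\big(R(e_m,e_l)+\mu[\gamma_m,\gamma_l]\big)$. Since $\gamma_l$ has trace $\eta_l$ on $T^{1,0}M$, this gives the second formula in \eqref{twozero}.

Set $Q^j_{klm}=T^j_{kl,m}-T^q_{kl}T^j_{qm}$, so that $R(e_m,e_l)e_k=(Q^j_{klm}+Q^j_{mkl})e_j$. The first Bianchi identity reads
\[
\sum_{\rm cyc}R(x,y)z=\sum_{\rm cyc}\big((\nabla_x\tau)(y,z)+\tau(\tau(x,y),z)\big).
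\]
Its right side vanishes on $(1,0)$-vectors. Thus the cyclic sum of $Q^j_{klm}$ is zero, and $R(e_m,e_l)e_k=-Q^j_{lmk}e_j$. The $e_m$-component of this vector, summed over $m$, is $\eta_{l,k}-K_{lk}$. The same contraction of $[\gamma_m,\gamma_l]e_k$ is $K_{lk}+N_{lk}$. This proves \eqref{twozero}.

The $e_l$-component of the Bianchi identity for $(e_i,e_j,\bar e_k)$ is
\[
R_{j\bar ki\bar l}-R_{i\bar kj\bar l}=\bT^i_{kl,j}-\bT^j_{kl,i}+T^k_{jq}\bT^i_{ql}-T^k_{iq}\bT^j_{ql}.
\]
The contractions $l=i$ and $k=i$ give \eqref{bianchi}. Finally, by \eqref{tors} and \eqref{curv},
\begin{align*}
R^s_{i\bar kj\bar l}=R_{i\bar kj\bar l}&-\mu\big(\bT^j_{lk,i}+T^l_{ji,\bar k}+\bT^i_{kq}T^l_{jq}+T^k_{iq}\bT^j_{lq}\big)\\
&-\mu^2\big(T^l_{qi}\bT^j_{qk}-T^q_{ji}\bT^q_{lk}\big).
\end{align*}
The contractions $l=j$, $l=i$ and $k=i$ give \eqref{shift}.
\end{proof}

Subtract the two equations in \eqref{bianchi} and separate the Hermitian and skew-Hermitian parts. We obtain
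\begin{equation}\label{herm}
\sigma-\rho=A-B,\qquad r_a=\phi_a,\qquad (E-\beta^*)_a=0,
\end{equation}
where the third equality follows from the second and \eqref{bianchi}. Since $\tr(E-\beta^*)=-2\bar\chi$, the function $\chi$ is real. Combining with \eqref{shift}, we find
\begin{align}
\rho^s-r^s&=s\,(E-\beta^*-\phi+B+\mu A)-2\mu\beta-\mu(1-\mu)\phi^*,\label{diff1}\\
\sigma^s-\rho^s&=(1+\mu^2)(A-B)+\mu(E+E^*+\beta+\beta^*).\label{diff2}
\end{align}

\subsection{Hermitian Lie algebras}
A Hermitian Lie algebra $(\fg,J,g)$ is identified with the corresponding left invariant Hermitian structure on the simply connected group. This manifold is complete, and its scalar invariants are constant. A left invariant vector field $x$ has divergence $-\tr\ad_x$, which is zero when $\fg$ is unimodular.

We will use the theorem of Alekseevskii and Kimel'fel'd: a homogeneous Ricci-flat Riemannian manifold is flat \cite[Theorem 7.61]{Be}.

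\section{Complete manifolds with equal Ricci tensors}

Let $s_\pm=\frac27(3\pm\sqrt2)$ be the roots of $7s^2-12s+4$. These values also occur in the study of four-dimensional groups in \cite{VYZ}.

\begin{teo}\label{complete}
Let $(M,J,g)$ be a complete Hermitian manifold with $\Ric^s=\rho^s=\sigma^s$ for some $s\ne0,2$. Then $g$ is K\"ahler in each of the following cases:
\begin{enumerate}
\item[(i)] $s\notin\{1,s_+,s_-\}$;
\item[(ii)] $s=s_\pm$ and $\Ric^s\geq0$;
\item[(iii)] $s=1$, $\Ric^1\ge0$ and the Lee form has constant length.
\end{enumerate}
\end{teo}

We prepare the proof with two lemmas and a proposition. They need only the weaker condition
\begin{equation}\label{C}
\Ric^s=\rho^s,\quad\text{and this tensor is $J$-invariant.}
\end{equation}

\begin{lem}\label{two}
Suppose that $\eta_{l,k}=\eta_{k,l}$ on $M$, and let $F=2(\beta_a-\phi_a)$. Then:
\begin{enumerate}
\item[(i)] $\re\,(F_{i\bar l}\be_i)_{,l}=2\big(|\beta_a|^2-|\phi_a|^2\big)$;
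\item[(ii)] if $\phi$ is Hermitian on $M$, then $\tr(\beta\phi)=-E^*[\eta]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{tors}, $d\eta(e_k,e_l)=\eta_{l,k}-\eta_{k,l}=0$ and $d\eta(\bar e_k,e_j)=(\beta+\phi^*)_{j\bar k}$. Hence $\Phi=d(\eta+\be)$ is a closed $(1,1)$-form with $\Phi(\bar e_k,e_j)=F_{j\bar k}$. Since
\[
d\Phi(x,y,z)=\sum_{\rm cyc}\big((\nabla_x\Phi)(y,z)+\Phi(\tau(x,y),z)\big),
\]
we get
\[
F_{l\bar j,i}-F_{i\bar j,l}+T^j_{iq}F_{l\bar q}-T^j_{lq}F_{i\bar q}=0.
\]
Contract $j=l$ and multiply by $\be_i$. As $\chi$ is real, $\tr F=0$, and we obtain $F_{i\bar l,l}\be_i=-\tr(F\phi)-F[\eta]$. Therefore
\[
(F_{i\bar l}\be_i)_{,l}=\tr\big(F(\beta^*-\phi)\big)-F[\eta].
\]
Since $F$ is skew-Hermitian, the real part of the right side is $-\tr(F(\beta_a+\phi_a))=2(|\beta_a|^2-|\phi_a|^2)$.

(ii) If $\phi$ is Hermitian, then \eqref{elem} gives $\eta_qT^q_{kl}\be_l=\phi_{k\bar q}\eta_q=0$. Differentiating along $\bar e_k$ and summing over $k$ yields
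\[
\tr(\beta\phi)+E^*[\eta]+N_{kl}\overline{\eta_{l,k}}=0.
\]
The last term vanishes because $N$ is skew-symmetric.
\end{proof}

\begin{lem}\label{structure}
Assume \eqref{C} for some $s\ne0,2$. Then
\[
\eta_{l,k}=(1-\mu)K_{lk},\qquad \mu N=0,\qquad \phi=\phi^*,\qquad \mu\beta_a=0,
\]
and
\begin{equation}\label{trace}
2(1+2\mu)\chi=s^2|T|^2-(1+2\mu-\mu^2)|\eta|^2.
\end{equation}
In particular, $g$ is K\"ahler if $\eta\equiv0$.
\end{lem}

\begin{proof}
By $J$-invariance, both expressions in \eqref{twozero} vanish. This gives the first two equalities. The left side of \eqref{diff1} also vanishes. The trace of that equation is \eqref{trace}, and by \eqref{herm} its skew-Hermitian part is
\begin{equation}\label{skew}
2\mu\beta_a+(1+\mu^2)\phi_a=0.
\end{equation}
This completes the proof when $\mu=0$.

If $\mu\neq0$, then $N=0$, so $(\phi_a)_{i\bar l}\be_i=0$ by \eqref{elem}. By \eqref{skew}, $F$ is a multiple of $\phi_a$. Hence $F_{i\bar l}\be_i\equiv0$, and Lemma \ref{two}(i) gives $|\beta_a|=|\phi_a|$. Since $\mu\ne\pm1$, we have $2|\mu|\ne1+\mu^2$. Thus \eqref{skew} forces $\phi_a=\beta_a=0$.
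\end{proof}

From now on, $Z=\be_le_l+\eta_l\bar e_l$. This is a real vector field of length $\sqrt2\,|\eta|$.

\begin{prop}\label{riccati}
Let $M$ be complete, with Lee form of constant length. Assume that \eqref{C} holds and $\Ric^s\ge0$, where $s\ne0,2$ and $s\notin(\frac23,1)$. Then $g$ is K\"ahler.
\end{prop}

\begin{proof}
Multiply \eqref{grad} by $\be_j$. By Lemma \ref{structure} and \eqref{elem},
\begin{equation}\label{betaeta}
\beta[\eta]=\beta^*[\eta]=-\eta_{l,j}\be_l\be_j=-(1-\mu)|\phi|^2.
\end{equation}
By \eqref{herm}, $r$ is Hermitian and $E[\eta]$ is real. Evaluate \eqref{diff1} on $\eta$ and apply Lemma \ref{two}(ii). The result is
\begin{equation}\label{pair}
\tr(\beta\phi)=-E[\eta]=v|\phi|^2+|N|^2,\qquad\text{where } v=1+\frac{2\mu(1-\mu)}{s}.
\end{equation}

Next we derive a Bochner formula. By \eqref{tors}, the Ricci identity for $\eta$ is
\[
\eta_{l,k\bar m}-\eta_{l,\bar mk}=R_{k\bar ml\bar q}\eta_q-\bT^k_{mq}\eta_{l,q}+T^m_{kq}\beta_{l\bar q}.
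\]
Put $I=\eta_{l,k\bar k}\be_l$ and $I'=\eta_{l,\bar kk}\be_l$. As $\eta_{l,k}$ is symmetric, $I=\eta_{k,l\bar k}\be_l$. The two contractions of the Ricci identity, together with \eqref{betaeta}, give
\[
I=\chi_{,l}\be_l+r[\eta]-\tr(\beta\phi),\qquad I-I'=\sigma[\eta]+2\beta[\eta].
\]
On the other hand,
\[
0=(|\eta|^2)_{,k\bar k}=I+\overline{I'}+(1-\mu)^2|K|^2+|\beta|^2.
\]
Taking real parts and using \eqref{pair}, we obtain
\[
0=Z\chi+(2r+2E-\sigma-2\beta)[\eta]+(1-\mu)^2|K|^2+|\beta|^2.
\]
By \eqref{bianchi} and \eqref{elem}, the second term equals $\rho[\eta]-|\phi|^2-|N|^2$. By \eqref{shift} and \eqref{betaeta}, $\rho[\eta]=\rho^s[\eta]-2\mu(1-\mu)|\phi|^2$. Hence
\[
-Z\chi=(1-\mu)^2|K|^2+|\beta|^2-\big(1+2\mu(1-\mu)\big)|\phi|^2-|N|^2+\rho^s[\eta].
\]

Since $\mu N=0$, we have $vN=N$. So \eqref{pair} yields
\[
|\beta|^2=|\beta-v\phi|^2+v^2|\phi|^2+2|N|^2.
\]
Moreover $v^2-1-2\mu(1-\mu)=2\mu(1+3\mu)(1-\mu)^2/s^2$. We arrive at
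\begin{equation}\label{squares}
\begin{aligned}
-Z\chi={}&(1-\mu)^2|K|^2+|\beta-v\phi|^2+|N|^2\\
&+\frac{2\mu(1+3\mu)(1-\mu)^2}{s^2}\,|\phi|^2+\rho^s[\eta].
\end{aligned}
\end{equation}
All terms on the right are nonnegative, because $\Ric^s\ge0$ and $\mu\notin(-\frac13,0)$.

Suppose that the constant $|\eta|$ is positive. By \eqref{elem}, $|K|\,|\eta|^2\ge|\phi|^2\ge|\eta|^4/n$. The real function $f=\tr(\beta-v\phi)=\chi-v|\eta|^2$ therefore satisfies
\[
Zf\le-\frac{f^2}{n}-c,\qquad c=\frac{(1-\mu)^2|\eta|^4}{n^2}>0.
\]
The field $Z$ has constant length, so its integral curves are defined on all of $\mathbb R$. Along such a curve, the bounded function $\arctan(f/\sqrt{nc})$ would have derivative at most $-\sqrt{c/n}$, which is impossible. Thus $\eta=0$, and Lemma \ref{structure} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Condition \eqref{C} holds because $\sigma^s$ is $J$-invariant. Case (iii) is contained in Proposition \ref{riccati}, so let $\mu\ne0$. If $\mu=-\frac12$, then \eqref{trace} reads $|T|^2+|\eta|^2=0$. We may therefore also assume that $1+2\mu\ne0$.

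By Lemma \ref{structure} and \eqref{herm}, $N=0$ and the matrices $\phi,\beta,E$ are Hermitian. Eliminating $E$ between \eqref{diff1} and \eqref{diff2} gives
\[
4\mu(1+2\mu)\,\beta=s^3B-s^2(1-\mu)A-2\mu(1+2\mu-\mu^2)\phi.
\]
(For K\"ahler-like connections this identity is in \cite{ZZ,LS}.) Since $N=0$, we have $B_{j\bar l}\eta_l=\phi_{j\bar l}\eta_l=0$. Since $\phi$ is Hermitian,
\[
A_{j\bar l}\eta_l=T^p_{qj}\,\overline{\phi_{q\bar p}}=T^p_{qj}\,\phi_{p\bar q}=K_{jl}\be_l.
\]
Substituting in \eqref{grad}, we find
\begin{equation}\label{kappa}
(|\eta|^2)_{,j}=\kappa\,K_{jl}\be_l,\qquad \kappa=\frac{(2-s)(7s^2-12s+4)}{4(s-1)(2s-1)}.
\end{equation}

In case (ii) we have $\kappa=0$, so $|\eta|$ is constant. Since $s_-<\frac23$ and $s_+>1$, Proposition \ref{riccati} shows that $g$ is K\"ahler.

In case (i) we have $\kappa\ne0$, and \eqref{kappa} gives $Z|\eta|^2=2\kappa|\phi|^2$. Suppose that the open set $U=\{\eta\ne0\}$ is nonempty. On $U$, the unit field $Y=\operatorname{sign}(\kappa)Z/|Z|$ satisfies $Y|\eta|\ge c'|\eta|^2$ for some constant $c'>0$. In particular $|\eta|$ increases along any forward integral curve of $Y$. By completeness, such a curve stays in a compact subset of $U$ during any bounded time interval, so it exists for all positive times. But along it the positive function $1/|\eta|$ has derivative at most $-c'$, a contradiction. Hence $\eta\equiv0$, and $g$ is K\"ahler by Lemma \ref{structure}.
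\end{proof}

\begin{corol}\label{AK}
Let $(M,J,g)$ be a Hermitian manifold with $\Ric^s=\rho^s=\sigma^s=0$ for some $s\ne0,2$.
\begin{enumerate}
\item[(i)] If $M$ is complete and $s\ne1$, then $g$ is K\"ahler and Ricci-flat.
\item[(ii)] If the holomorphic isometries of $M$ act transitively, then $g$ is K\"ahler and flat.
\end{enumerate}
\end{corol}

\begin{proof}
In (ii), $M$ is complete and $|\theta|$ is constant. So Theorem \ref{complete} applies in both cases, and $\nabla^s=\nabla^g$. Flatness follows from the theorem of Alekseevskii and Kimel'fel'd.
\end{proof}

\begin{rem}
The values $s=0,2$ must be excluded. Nonabelian complex Lie groups are Chern flat and not K\"ahler, and the standard Hopf surface is Bismut flat and not K\"ahler.

Nor can the condition on $\Ric^s$ be omitted. On $SL(2,\mathbb C)$, take the left invariant metric for which an orthonormal basis of $\mathfrak{su}(2)$ is unitary (compare \cite{FY}). Then $T$ is real and totally skew-symmetric, and $\gamma$ acts by derivations of the bracket. Hence $\eta=0$, $A=B$ and $\nabla T=0$. As the Chern connection is flat, \eqref{twozero}, \eqref{shift} and \eqref{diff2} give $\rho^s=\sigma^s=0$ for every $s$.
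\end{rem}

\section{Hermitian Lie algebras and the first canonical connection}

For the first canonical connection of a Hermitian Lie algebra, fewer traces are needed.

\begin{teo}\label{main}
A Hermitian Lie algebra $(\fg,J,g)$ is K\"ahler and flat in each of the following cases:
\begin{enumerate}
\item[(i)] $\Ric^1=0$ and $\rho^1=0$;
\item[(ii)] $\fg$ is unimodular and $\Ric^1=0$;
\item[(iii)] $\fg$ is solvable and $\scal^1\ge0$.
\end{enumerate}
\end{teo}

Cases (ii) and (iii) rest on the next two lemmas.

\begin{lem}\label{balanced}
If $\fg$ is unimodular and $g$ is balanced, then $\scal^1=-2|T|^2$.
\end{lem}

\begin{proof}
Define a left invariant $1$-form by $\psi(x)=\tr(\nabla_x|_{\fg^{1,0}})$. The trace of $R(x,y)$ on $\fg^{1,0}$ is $-\psi([x,y])=d\psi(x,y)$, so
\[
\rho_{j\bar j}=\psi_{\bar j,j}-\psi_{j,\bar j}+\psi(\tau(e_j,\bar e_j)).
\]
Since $\eta=0$, the last term vanishes by \eqref{tors}. By \eqref{div}, the first two are divergences of left invariant fields, so they vanish as well. The trace of \eqref{bianchi} now gives $\tr r=-|T|^2$, and $\scal^1=2\re\tr r$.
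\end{proof}

\begin{lem}\label{invariant}
If $\fg$ is unimodular and $\Ric^1$ is symmetric and $J$-invariant, then $g$ is balanced.
\end{lem}

\begin{proof}
By \eqref{twozero} and \eqref{herm}, the hypothesis says that $\eta_{l,k}=K_{lk}$ and $\phi=\phi^*$. By \eqref{div}, every left invariant field $W^le_l$ satisfies
\begin{equation}\label{unim}
W^l_{\ ,l}=\eta_lW^l.
\end{equation}
For $W^l=F_{i\bar l}\be_i$, the right side is the imaginary number $F[\eta]$. Lemma \ref{two}(i) then shows that $\beta$ is Hermitian, that is, $\beta_{i\bar l}=\be_{l,i}$.

Apply the Ricci identity to the vector field $\be_le_l$. Since $\tau(e_l,e_i)=0$ and $\chi$ is constant,
\[
\beta_{i\bar l,l}=\be_{l,il}=\be_{l,li}+\Ric^1(e_i,\be_le_l)=0.
\]
Hence \eqref{unim} with $W^l=\beta_{i\bar l}\be_i$ reads $|\beta|^2=\beta[\eta]$. On the other hand, $|\eta|$ is constant, so \eqref{grad} and \eqref{elem} give $\beta[\eta]=-|\phi|^2$. It follows that $\phi=0$, and therefore $|\eta|^2=\tr\phi=0$.
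\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The metric is K\"ahler by Proposition \ref{riccati} in case (i), and by Lemmas \ref{invariant} and \ref{balanced} in case (ii). In both cases it is then Ricci-flat and homogeneous, hence flat.

For (iii) we use two known formulas. On any Hermitian manifold,
\[
\scal^1=\scal^g+\dv\theta^\sharp-\tfrac14|\theta|^2.
\]
This is the case $t=0$, with $J$ integrable, of \cite[Theorem 4.3]{FZ}, where $\scal^1$ is denoted by $2s_2(0)$. Next, define $H\in\fg$ by $g(H,x)=\tr\ad_x$, and let $\{v_b\}$ be an orthonormal basis of $\fg$. By \cite[Corollary 7.39]{Be},
\[
\scal^g=-|H|^2-\tfrac12\sum_b\tr(\ad_{v_b})^2-\tfrac14\sum_{b,c}|[v_b,v_c]|^2.
\]

Choose the basis as the union of a basis $\{y_b\}$ of $\fg'=[\fg,\fg]$ and a basis $\{x_b\}$ of $\fa=(\fg')^\perp$. Since $\fg$ is solvable, each $\ad_{y_b}$ is nilpotent. Let $L_b=\ad_{x_b}|_{\fg'}$, and let $S_b$ be its symmetric part. Then $\tr(\ad_{x_b})^2=\tr L_b^2$ and $\tr L_b^2+|L_b|^2=2|S_b|^2$. As $\dv\theta^\sharp=-g(H,\theta^\sharp)$, we obtain
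\[
-\scal^1=\big|H+\tfrac12\theta^\sharp\big|^2+\sum_b|S_b|^2+\tfrac14\sum_{b,c}\big(|[x_b,x_c]|^2+|[y_b,y_c]|^2\big).
\]
If $\scal^1\ge0$, every term vanishes. Thus $\fa$ and $\fg'$ are abelian, and $\ad_x$ is skew-symmetric for all $x\in\fa$. By \cite[Theorem 1.5]{Mi}, $g$ is flat. Moreover $H=0$, and therefore $\theta=0$. Lemma \ref{balanced} now gives $T=0$.
\end{proof}

The last argument also recovers the theorem of Zhang and Zheng \cite{ZhZ} that flat Hermitian Lie algebras are K\"ahler, in the case when the metric is balanced. For abelian complex structures it yields the following.

\begin{corol}\label{abelian}
Let $(\fg,J,g)$ be a Hermitian Lie algebra with $J$ abelian. Then $\scal^1\le0$, with equality if and only if $\fg$ is abelian.
\end{corol}

\begin{proof}
The algebra $\fg$ is solvable \cite[Lemma 2.1]{ABD}. If $\scal^1\ge0$, the proof of Theorem \ref{main}(iii) shows that $\fg$ is unimodular and K\"ahler. By \cite[Theorem 4.1]{ABD}, a K\"ahler Lie algebra with abelian $J$ is a product of an abelian algebra and copies of $\mathfrak{aff}(\mathbb R)$. Unimodularity excludes the latter factors. Conversely, $\nabla^1$ is flat when $\fg$ is abelian.
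\end{proof}

\begin{corol}
Let $M=\Gamma\backslash G$ be a compact quotient of a Lie group by a discrete subgroup, with a left invariant Hermitian structure. If $\Ric^1=0$, then $M$ is a flat K\"ahler manifold.
\end{corol}

\begin{proof}
The group $G$ is unimodular, so Theorem \ref{main}(ii) applies.
\end{proof}

\begin{rem}
Left invariance is essential in this corollary. Let $M$ be a compact Hermitian manifold whose Riemannian metric is flat. Then $\theta=0$ by \cite[Theorem 2.1]{FZ}. Put $\xi_x=\frac12(\nabla^g_xJ)J$. The $J$-linear part of the equation $R^g=0$ is $R^1(x,y)=-[\xi_x,\xi_y]$, so
\[
\Ric^1(y,z)=g(\xi_yz,\xi_{v_b}v_b)+\tr(x\mapsto\xi_y\xi_xz).
\]
The first term vanishes because $\xi_{v_b}v_b=\frac12\theta^\sharp$. The second is the trace of a $J$-antilinear map, because $\xi_y$ is antilinear and $\xi_{Jx}=J\xi_x$. Thus $\Ric^1=0$. This applies to the non-K\"ahler orthogonal complex structures on flat six-dimensional tori constructed in \cite{BSV}.
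\end{rem}

\begin{rem}\label{open}
Three questions are not settled here.
\begin{enumerate}
\item[(a)] Does $\Ric^1=0$ alone force flatness for Lie algebras that are neither unimodular nor solvable?
\item[(b)] Does Corollary \ref{AK}(i) hold for $s=1$, at least for compact manifolds? We have proved it when the Lee form has constant length.
\item[(c)] Is the sign condition in Theorem \ref{complete}(ii) necessary?
\end{enumerate}
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABD} A. Andrada, M. L. Barberis and I. G. Dotti, \emph{Abelian Hermitian geometry}, Differential Geom. Appl. \textbf{30} (2012), 509--519; arXiv:1106.6268.

\bibitem{AOUV} D. Angella, A. Otal, L. Ugarte and R. Villacampa, \emph{On Gauduchon connections with K\"ahler-like curvature}, arXiv:1809.02632.

\bibitem{Be} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{BSV} L. Borisov, S. Salamon and J. Viaclovsky, \emph{Twistor geometry and warped product orthogonal complex structures}, Duke Math. J. \textbf{156} (2011), 125--166.

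\bibitem{BS} K. Broder and J. Stanfield, \emph{On the Gauduchon curvature of Hermitian manifolds}, arXiv:2211.05973.

\bibitem{FY} T. Fei and S.-T. Yau, \emph{Invariant solutions to the Strominger system on complex Lie groups and their quotients}, Comm. Math. Phys. \textbf{338} (2015), 1183--1195.

\bibitem{FZ} J. Fu and X. Zhou, \emph{Scalar curvatures in almost Hermitian geometry and some applications}, arXiv:1901.10130.

\bibitem{Ga} P. Gauduchon, \emph{Hermitian connections and Dirac operators}, Boll. Un. Mat. Ital. B (7) \textbf{11} (1997), suppl., 257--288.

\bibitem{LS} R. A. Lafuente and J. Stanfield, \emph{Hermitian manifolds with flat Gauduchon connections}, arXiv:2204.08170.

\bibitem{Mi} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. \textbf{21} (1976), 293--329.

\bibitem{VYZ} L. Vezzoni, B. Yang and F. Zheng, \emph{Lie groups with flat Gauduchon connections}, arXiv:1805.04719.

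\bibitem{WY} J. Wang and X. Yang, \emph{Curvatures of real connections on Hermitian manifolds}, arXiv:1912.12024.

\bibitem{YZ} B. Yang and F. Zheng, \emph{On compact Hermitian manifolds with flat Gauduchon connections}, arXiv:1709.02530.

\bibitem{ZhZ} D. Zhang and F. Zheng, \emph{Flat Hermitian Lie algebras are K\"ahler}, arXiv:2504.08512.

\bibitem{ZZ} Q. Zhao and F. Zheng, \emph{On Gauduchon K\"ahler-like manifolds}, arXiv:2108.08181.

\end{thebibliography}

\end{document}
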